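\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Injectivity of the SparseStack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The injectivity of a sketch on a subspace is the smallest factor by which it scales a squared norm there. Beretta, Bombari, Glasgow, Meyer, Shin and Woodruff showed that the SparseStack with $k=Kr$ columns and $\zeta=C\sqrt{\log r}$ nonzeros per row has injectivity bounded away from zero on any fixed $r$-dimensional subspace, provided that $K$ and $C$ are large. We compute the worst-case injectivity for every aspect ratio $\gamma=r/k\in(0,1)$.

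First, for $\zeta=\Omega(\sqrt{\log r})$ we find its limit in closed form. It equals the Gaussian value $(1-\sqrt\gamma)^2$ exactly from an explicit threshold onward; for $k=2r$ the threshold is about $0.798\sqrt{\log r}$. Second, below this scale we find infinitely many further transitions, at $\zeta\asymp\sqrt{\log\log r},\sqrt{\log\log\log r},\dots$, and determine the injectivity up to a factor $1+o(1)$ at and between them. For large constant $\zeta$ it is $((1\pm\delta)\zeta^2)^{\log^*r}/\log r$. Coordinate subspaces attain all of these bounds.

The proof combines (i) an Ihara--Bass certificate with matrix weights that depend on the support of the sketch, (ii) a non-backtracking estimate valid for every subspace, and (iii) matching large deviation bounds for a recursion on trees.
\end{abstract}

\section{Introduction}

The cost of applying a sparse sketch is proportional to its row sparsity. For least squares and low-rank approximation, the error of an isotropic sketch is controlled by how much it shrinks the vectors of one fixed subspace \cite{CEMT25}. We ask exactly how much shrinkage a given sparsity causes when the embedding dimension is proportional to the dimension of the subspace.

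\subsection{The SparseStack and Its Injectivity}

The SparseStack is the matrix $\Omega=\zeta^{-1/2}[\Phi_1\ \cdots\ \Phi_\zeta]\in\R^{n\times k}$, with $k=\zeta b$, where all rows of all blocks $\Phi_t\in\R^{n\times b}$ are independent and uniform on $\{\pm e_1^\top,\dots,\pm e_b^\top\}$. For a fixed isometry $Q\in\R^{n\times r}$ we put $A=\Omega^\top Q$. Throughout the paper $r\to\infty$, and $\gamma=r/k$ converges to a limit in $(0,1)$.

\begin{definition}
The SparseStack has \emph{injectivity between $\alpha_-$ and $\alpha_+$} if
\begin{enumerate}
\item $\Prb[\smin(A)^2<\alpha_-]\to0$ uniformly over all $n\ge r$ and all isometries $Q$, and
\item $\Prb[\smin(A)^2>\alpha_+]\to0$ when the columns of $Q$ are standard basis vectors.
\end{enumerate}
\end{definition}

The main theorem of Beretta et al.\ \cite{BBGMSW26} states that $\smin(A)^2\ge\alpha$ with probability $19/20$ at $k=Kr$ and $\zeta=C\sqrt{\log r}$, for some large $K,C$ and small $\alpha>0$.

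\subsection{Main Results}

Our first theorem allows every $K>1$ and every $C>0$, and gives the best possible $\alpha$ for each pair. Let
\[
h(\tau)=\tau\log\tau-\tau+1,\qquad \tau_*=\frac{2-\sqrt\gamma}{1-\sqrt\gamma}.
\]
Set $F(\tau)=(1-\sqrt\gamma)^2$ for $1\le\tau\le\tau_*$. For $\tau>\tau_*$, let $F(\tau)$ be the smaller root $\alpha$ of
\begin{equation}\label{eq:quad}
(1-\alpha)^2=\gamma\tau\Big(\alpha+\frac1{\tau-1}\Big).
\end{equation}
The function $F$ is positive and continuous, and it decreases strictly on $[\tau_*,\infty)$.

\begin{theorem}\label{thm:crit}
Fix $c,\delta>0$, let $\zeta\ge c\sqrt{\log r}$, and let $\tau>1$ solve $\gamma\zeta^2h(\tau)=\log r$. Then the SparseStack has injectivity between $F(\tau)-\delta$ and $F(\tau)+\delta$.
\end{theorem}

Thus the SparseStack asymptotically matches a dense Gaussian sketch on every subspace if and only if
\[
\zeta\ge(1-o(1))\sqrt{\frac{\log r}{\gamma\,h(\tau_*)}}.
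\]

Our second theorem covers sparser sketches. Let $\chi(y)=(1-\gamma)y+\gamma(e^y-1)$, and define
\[
y_0=\log r,\qquad y_{i+1}=\chi^{-1}(y_i/\zeta^2),\qquad d=\min\{i:y_i\le\zeta^{3/2}\}.
\]

\begin{theorem}\label{thm:sub}
For every $\lambda>1$ there are $\zeta_0,c_0>0$ such that, for $\zeta_0\le\zeta\le c_0\sqrt{\log r}$, the SparseStack has injectivity between $\lambda^{-d}\alpha_*$ and $\lambda^d\alpha_*$, where
\[
\alpha_*=\frac{(1-\gamma)\,\zeta^{2d}\,y_d}{\log r}.
\]
\end{theorem}

Write $\log_i$ for the $i$-fold iterated logarithm, and $\log^*r$ for the least $i$ with $\log_ir\le1$.

\begin{corollary}\label{cor}
Fix $\delta\in(0,1)$.
\begin{enumerate}
\item If $\log_{i+1}r\ll\zeta^2\ll\log_ir$ for a fixed $i\ge1$, the injectivity is between the two values
\[
(1\pm\delta)(1-\gamma)\,\frac{\zeta^{2i}}{\log r}\,\log\frac{\log_ir}{\zeta^2}.
\]
\item If $\zeta$ is a large enough constant, it is between the two values $((1\pm\delta)\zeta^2)^{\log^*r}/\log r$.
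\end{enumerate}
\end{corollary}

\begin{proof}
We have $\chi^{-1}(v)\sim\log v$ at infinity and $\chi^{-1}(v)\sim v$ at zero. In the first case this gives $y_{i-1}\sim\log_ir$ and $y_i\sim\log(\zeta^{-2}\log_ir)\ll\zeta^2$. Hence $d\in\{i,i+1\}$ and $\zeta^2y_{i+1}\sim y_i$. In the second case $y_{i+1}=\log y_i+O_\zeta(1)$ for $i<d$, so $d=\log^*r+O_\zeta(1)$ and $y_d=\Theta_\zeta(1)$.
\end{proof}

\paragraph{Precision and scope.}
If $\zeta$ exceeds some fixed iterate of the logarithm, then $d$ is bounded, and the two theorems determine the injectivity up to a factor $1+o(1)$. For smaller $\zeta$ the factor $\lambda^{\pm d}$ remains, and we prove nothing for $\zeta<\zeta_0$. All statements are asymptotic in $r$ and concern the SparseStack only.

\subsection{Comparison with Prior Work}

\paragraph{Sparse sketches.}
Cama\~no, Epperly, Meyer and Tropp \cite{CEMT25} introduced oblivious subspace injections and conjectured that constant sparsity gives constant injectivity. Huang, Rudelson and Tikhomirov \cite{HRT26} disproved this with a tree in which one layer of coordinates cancels a root coordinate. Beretta et al.\ \cite{BBGMSW26} refined that argument and showed that $\zeta=\Omega(\sqrt{\log r/\log\log r})$ is necessary for all sketches satisfying an overlap condition. Our test vectors are optimized, many-layered versions of these trees. Table~\ref{tab} lists the guarantees.

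\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Source & Dimension $k$ & Row sparsity $\zeta$ & Injectivity\\
\midrule
Tropp \cite{Tro26} (complex), Heidary \cite{Hei26} & $O(r/\eps^2)$ & $O(\eps^{-1}\log r)$ & at least $1-\eps$\\
Beretta et al.\ \cite{BBGMSW26} & $Kr$, $K$ large & $C\sqrt{\log r}$, $C$ large & $\Omega(1)$\\
Theorem~\ref{thm:crit} & $Kr$, any $K>1$ & $\ge c\sqrt{\log r}$, any $c>0$ & $F(\tau)\pm o(1)$\\
Theorem~\ref{thm:sub} & $Kr$, any $K>1$ & $\zeta_0$ to $c_0\sqrt{\log r}$ & $\lambda^{\pm d}\alpha_*$\\
\bottomrule
\end{tabular}
\caption{Injectivity of the SparseStack on arbitrary subspaces.}\label{tab}
\end{table}

\paragraph{Sparse random matrices.}
For matrices with independent entries, outliers caused by vertices of atypical degree appear at average degree of order $\log r$ \cite{TY21,ADK21,DWWZ25}. Here every coordinate has degree $\zeta$, and outliers come from second and higher neighborhoods. We must also handle an arbitrary factor $Q$.

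Our method draws on several earlier ideas. Weighted Ihara--Bass formulas were used for spectral edges in \cite{BBK20}, for smallest singular values in \cite{DZ22}, and with operator coefficients in \cite{BC19}. Our certificate is modeled on Lehner's variational formula for free operators \cite{Leh99}. That random signs suffice once short cycles are sparse at radius $(\log\log r)^{O(1)}$ is an idea of Mohanty, O'Donnell and Paredes \cite{MOP20}. Splitting multiplication by a random variable into raising and lowering parts is standard, and Heidary \cite{Hei26} used it for the SparseStack.

\subsection{Conventions and Notation}

A \emph{bucket} $a$ is a column of $\Omega$, which we also view as the set of coordinates in its support. The buckets form the \emph{pattern}. Given the pattern, the signs $\varrho_{aj}$, $j\in a$, are independent and uniform. Let $q_j^\top$ be the rows of $Q$, and put
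\[
P=QQ^\top,\qquad \ell_j=\|q_j\|^2,\qquad \Sigma_a=\frac1\zeta\sum_{j\in a}q_jq_j^\top,\qquad Q[v]=Q^\top\diag(v)Q .
\]
Thus $\ell_j\le1$, $\sum_j\ell_j=r$ and $\sum_a\Sigma_a=I$. Scalar functions act on vectors entrywise.

``With high probability'' means with probability $1-o(1)$, uniformly in $n$ and $Q$. Constants may depend on $\lim\gamma$ and on fixed parameters such as $\eps$ and $\lambda$, but not on $\zeta$. The symbol $\kappa$ denotes a fixed power of $\log r$. The symbol $\eta$ denotes an error that falls below any prescribed positive constant once $\zeta$ and $r$ are large. Both may change from line to line. Finally, $\theta=e^{-\sqrt{\log r}}$, and $T$ is the least power of two exceeding $(\log\log r)^2$. We often use $\kappa^{T^2}=\theta^{-o(1)}$ and $\theta^{-T^2}=r^{o(1)}$.

\section{High-Level Overview}

\subsection{Where the Formulas Come From}

Take a coordinate subspace and pretend that the pattern is a tree. Minimizing $\|Ax\|^2-z\|x\|^2$ from the leaves upward leads to the recursion
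\begin{equation}\label{eq:cavity}
H_a=1+\frac1\zeta\sum_{l\text{ child of }a}m_l,\qquad
\frac1{m_j}=\Big(\frac1\zeta\sum_{a\text{ child of }j}\frac1{H_a}-z\Big)_+ .
\end{equation}
A typical bucket has $\gamma\zeta$ members, so the typical value $\mu$ of $m_j$ solves $z=f(\mu)$, where $f(\mu)=\frac1{1+\gamma\mu}-\frac1\mu$. By Poisson large deviations, the most crowded coordinate has $\tau\gamma\zeta$ members in each of its buckets. It keeps the form positive only if $z<1/(1+\tau\gamma\mu)$. This suggests the value
\begin{equation}\label{eq:var}
F(\tau)=\max_{\mu>0}\ \min\Big\{f(\mu),\ \frac1{1+\tau\gamma\mu}\Big\}.
\end{equation}
Let us check that \eqref{eq:var} agrees with the definition of $F$. The function $f$ increases up to $\mu_*=1/(\sqrt\gamma-\gamma)$, where it equals $(1-\sqrt\gamma)^2$, and then decreases. If $\tau\le\tau_*$, the second term at $\mu_*$ is at least this large. Otherwise the maximum is at the point $\mu<\mu_*$ where the two terms meet, and eliminating $\mu$ gives \eqref{eq:quad}. In both cases the maximizer satisfies $\mu>1$ and $\gamma\mu^2\le(1+\gamma\mu)^2$.

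For smaller $\zeta$ it becomes cheaper to make the children atypical as well. At $z=0$ the recursion is roughly $m=1+\zeta^{-2}\sum_lm_l$, with a Poisson$(\gamma\zeta^2)$ number of terms. Its log-Laplace transform satisfies $\Lambda(t)=t+\gamma\zeta^2(e^{\Lambda(t/\zeta^2)}-1)$. Solving $\Lambda(t)=\log r$ takes one logarithm per level of the tree, and this produces the sequence $y_i$.

\subsection{Passing to Arbitrary Subspaces}

For general $Q$, the matrix $P$ couples all coordinates and there is no tree. We replace \eqref{eq:cavity} by matrix inequalities, and show that any solution satisfying a stability condition certifies injectivity. The weights must depend on the pattern, since they have to react to crowded regions. We construct them by a short local iteration. Concentration then confines the large entries of the weighted version of $P$ to a \emph{deterministic} graph of degree $r^{o(1)}$. Short cycles through these entries can be deleted, while closed walks through the other entries cancel because of the signs.

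\paragraph{Organization.}
Section~\ref{sec:weights} constructs local weights and Section~\ref{sec:cert} proves the certificate. Section~\ref{sec:main} deduces the guarantees for all subspaces. Section~\ref{sec:trees} shows that coordinate subspaces attain them.

\section{Constructing Local Weights}\label{sec:weights}

\subsection{Reducing the Ambient Dimension}

\begin{fact}[{\cite[Theorem 2.6]{BvH24}}]\label{fact:univ}
Let $Z=Z_0+\sum_iZ_i$ be a sum of symmetric $N\times N$ matrices, where $Z_0$ is deterministic and the $Z_i$ are independent and centered with $\|Z_i\|\le R$. Put $\sigma^2=\|\E(Z-Z_0)^2\|$ and $\sigma_*^2=\sup_{\|v\|=\|w\|=1}\E\langle v,(Z-Z_0)w\rangle^2$. Let $G$ be Gaussian with the mean and covariance of $Z$. Under any coupling, with probability at least $1-Ne^{-t}$, the spectra of $Z$ and $G$ are within Hausdorff distance $C(\sigma_*t^{1/2}+R^{1/3}\sigma^{2/3}t^{2/3}+Rt)$.
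\end{fact}

\begin{lemma}\label{lem:reduce}
Theorem~\ref{thm:crit} holds when $\zeta\ge\log^{12}r$. It suffices to prove the lower bounds of both theorems for isometries with $n\le3r\log^{12}r$ and no zero rows.
\end{lemma}

\begin{proof}
The spectrum of $\left(\begin{smallmatrix}I&A\\A^\top&0\end{smallmatrix}\right)$ is at distance $\frac12(\sqrt{1+4x}-1)$ from zero, where $x=\min\{2,\smin(A)^2\}$. The matrix $A$ is a sum of independent centered terms $\zeta^{-1/2}\varrho_{aj}e_aq_j^\top$, one for each block and coordinate. For any subfamily of them, $\sigma\le1$ and $\sigma_*\le2/\sqrt k$. By Fact~\ref{fact:univ}, replacing independent summands of norm at most $\log^{-6}r$ by their Gaussian model changes $x$ by $O(\log^{-4/3}r)$ with high probability.

If $\zeta\ge\log^{12}r$, we can replace all terms. This gives independent $N(0,1/k)$ entries, and the Bai--Yin theorem \cite{BY93} gives the limit $(1-\sqrt\gamma)^2$.

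In general, group the terms by coordinate and condition on the groups with $\ell_j>\log^{-12}r$. The other groups have norm at most $\log^{-6}r$, and their Gaussian model depends only on the sum $S$ of their matrices $q_jq_j^\top$. So we may exchange these rows for $N=\lceil\log^{12}r\rceil$ copies of the rows of $(S/N)^{1/2}$. The error is negligible because the claimed lower bounds are at least $1/\log r$. For Theorem~\ref{thm:sub} this follows from $d\ge1$ and $y_d\ge\zeta^{-1/2}/2$, once $\zeta_0$ is large.
\end{proof}

From now on $\zeta\le\kappa$ and $n\le\kappa r$. By binomial tail bounds, the largest bucket size $\Delta$ satisfies $\Prb[\Delta>\kappa]\le r^{-10}$, and $\|\Delta\|_{L^q}\le\kappa$ for $q\le\log^2r$.

\subsection{The Iteration}

Fix constants $\eps\in(0,1/20)$ and $x_*\ge1$. Define the symmetric nonnegative matrices
\[
\Gamma_0=(P_{li}^2)_{l,i},\qquad \Pi=\sum_{s\ge0}(\eps\Gamma_0)^s,\qquad \Gamma=\Gamma_0\Pi .
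\]
Then $q_l^\top Q[v]q_l=(\Gamma_0v)_l$. We have $\Gamma_0\le\Gamma\le\Pi/\eps$ entrywise, and the $l$th row sum of $\Gamma$ lies in $[\ell_l,\ell_l/(1-\eps)]$. Call $i$ a \emph{neighbor} of $l$ if $i=l$ or $\Gamma_{li}>\theta$. Each coordinate has at most $3/\theta$ neighbors. For $X\in[1,\infty)^n$ define $R_l=R_l(X)\ge1$ by
\begin{equation}\label{eq:R}
R_l^2\sum_i\Gamma_{li}=\sum_{i\text{ neighbor of }l}\Gamma_{li}X_i^2+\sum_{\text{other }i}\Gamma_{li}x_*^2 .
\end{equation}
We score a set $J\subseteq[n]$ in one of two ways, the first for Theorem~\ref{thm:crit} and the second for Theorem~\ref{thm:sub}:
\begin{align}
H(J,R)&=\max\Big\{1,\ \frac1{\gamma\zeta}\sum_{l\in J}\ell_l\Big\},\label{eq:score1}\\
H(J,R)&=(1+8\eps)\max\{H_1,H_2\},\quad H_1=1+\frac1\zeta\sum_{l\in J}\ell_lR_l,\quad H_2=\Big(\frac1\zeta\sum_{l\in J}\ell_lR_l^2\Big)^{1/2}.\label{eq:score2}
\end{align}
Both are at least $1$ and nondecreasing in $J$ and $R$. Let $\sum'$ denote a sum without its three largest terms. Let $\mathcal T(X)_j$ be $\zeta^{-1}\sum'_{a\ni j}H(a\setminus j,R(X))$, clipped to $[1,\log^2r]$. Start from $X^{(0)}\equiv\log^2r$, put $X^{(t+1)}=\mathcal T(X^{(t)})$, and let $X=X^{(T)}$. The iterates decrease, so
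\begin{equation}\label{eq:super}
\frac1\zeta\sideset{}{'}\sum_{a\ni j}H(a\setminus j,R(X))\le X_j\qquad\text{whenever }X_j<\log^2r .
\end{equation}

A random vector is \emph{local} if it equals $\varphi_1(X)$ or $\varphi_2(\Pi\varphi_1(X))$, where $\varphi_1,\varphi_2$ are deterministic scalar functions that are $\kappa$-Lipschitz on the ranges of their arguments.

\begin{lemma}\label{lem:conc}
If $v$ is local and $c\in\R^n$ is deterministic, then $|\langle c,v-\E v\rangle|\le\theta^{-1/10}\|c\|$ with probability at least $1-r^{-10}$.
\end{lemma}

\begin{proof}
We use the moment Efron--Stein inequality \cite[Theorem 2]{BBLM05}. For a function $Z$ of independent variables and $q\ge2$, it gives $\|Z-\E Z\|_{L^q}\le C\sqrt q\,\|\mathcal V^{1/2}\|_{L^q}$. Here $\mathcal V$ is the sum, over the variables, of the conditional mean squared change in $Z$ when that variable is resampled.

Let $\mathcal N_{jl}$ count the buckets that contain $j$ and $l$, so that $\|\mathcal N\|\le\zeta\Delta$. Changing $R$ to $\tilde R$ changes a score by at most $2\sum_{l\in J}\ell_l|R_l^2-\tilde R_l^2|$. Hence $|\mathcal T(X)-\mathcal T(\tilde X)|\le\kappa\mathcal N\Gamma|X-\tilde X|$ entrywise on $[1,\log^2r]^n$. Moving a coordinate from bucket $a$ to bucket $a'$ alters the map $\mathcal T$ only on $a\cup a'$, and by at most $\log^2r$. It therefore changes $Z=\langle c,v\rangle$ by at most $\sum_{i\in a\cup a'}c'_i$, where
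\[
c'=\kappa\sum_{s<T}(\kappa\Gamma\mathcal N)^s\,\Pi|c|
\]
depends only on the original pattern. By Cauchy--Schwarz,
\[
\mathcal V\le2\Delta\zeta(\Delta+n/b)\|c'\|^2\le(\kappa\Delta)^{2T+2}\|c\|^2 .
\]
Take $q=\log r$ and apply Markov's inequality.
\end{proof}

\subsection{Comparison with a Tree}

Put $b'=b-\sqrt b$, so that $r/b'=(1+o(1))\gamma\zeta$. Consider a random tree in which every node has $\zeta$ \emph{slots}. Each slot carries an independent set $J\subseteq[n]$ that contains each $l$ independently with probability $1/b'$. The slot has one child $(l,i)$ for every $l\in J$ and every neighbor $i$ of $l$.

Give each node the value $Y^{(0)}=\log^2r$. Its value $Y^{(t+1)}$ is the average of $H(J,R)$ over its slots, where $R_l$ is computed from \eqref{eq:R} with $X_i$ replaced by the value $Y^{(t)}$ of the child $(l,i)$. These values have the same law at all nodes, and the $R_l$ are independent. Write $Y=Y^{(T)}$.

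\begin{lemma}\label{lem:tree}
For each $j$, the pattern and the tree can be coupled so that the following holds with probability $1-r^{-2+o(1)}$. We have $X_j\le Y$ at the root. Moreover, for all but three buckets $a\ni j$, the set $a\setminus j$ lies in the set $J$ of the corresponding root slot, and $X_i$ is at most the value $Y$ of the child $(l,i)$ for every $l\in a\setminus j$ and every neighbor $i$ of $l$.
\end{lemma}

\begin{proof}
Match $j$ with the root, and process the slots of matched nodes of depth at most $T$ in breadth-first order. We \emph{skip} slot $t$ of a coordinate $i$ if $i$ lies in an already revealed bucket of block $t$. Otherwise we reveal the bucket of $i$ in that block. Given the past, every coordinate not yet placed in the block joins this bucket independently. It does so with probability at most $1/b'$ while fewer than $\sqrt b$ buckets are revealed. We can therefore take the new members to be a subset of $J$.

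Call the bucket a \emph{clash} if a new member is within two neighbor steps of a member of an earlier bucket, or of another member of this bucket. If it is not a clash, match the neighbors of its new members with the corresponding children. No coordinate is matched twice.

Stop if a bucket has more than $\kappa$ members. Then at most $(\kappa/\theta)^{T+1}=r^{o(1)}$ buckets are revealed. Each is a clash with conditional probability at most $r^{o(1)}(1/b+n/b^2)=r^{-1+o(1)}$. So we may assume that there is at most one clash.

A matched coordinate skips a slot only if it was a new member of some bucket. That bucket is either the one through which it was matched or a clash. Thus each matched coordinate has at most three slots that are skipped or are clashes. Since $\sum'$ is at most the sum over the other slots, induction on $t$ gives $X_i^{(t)}\le Y^{(t)}$ at all matched nodes of depth at most $T+1-t$.
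\end{proof}

We will give extra weight to the rare coordinates where $X$ is large. The next lemma shows that this disturbs few buckets of any other coordinate.

\begin{lemma}\label{lem:rare}
Let $\xi=\varphi(X)$ be local, with $0\le\varphi\le1$ and $\varphi=0$ on $(-\infty,x]$. Suppose that $\Prb[Y>x]\le r^{-c}$ for a constant $c>0$. With high probability, for every $j$, all but $O(1)$ buckets $a\ni j$ satisfy $\sum_{l\in a\setminus j}(\Gamma\xi)_l\le\theta^{1/4}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tree}, $\E\xi_i\le r^{-c}+r^{-1}$. The entries $\Gamma_{li}$ at non-neighbors of $l$ have sum of squares at most $2\theta$. By Lemma~\ref{lem:conc}, non-neighbors thus contribute at most $\theta^{1/3}$ to every $(\Gamma\xi)_l$. Apart from the three buckets in Lemma~\ref{lem:tree}, neighbors contribute only if the root slot has a child with $Y>x$. For different slots these events are independent, and each has probability at most $r^{-c/2}$. More than $4/c$ of them occur with probability at most $r^{-2+o(1)}$. Take a union bound over $j$.
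\end{proof}

\section{Certifying Injectivity}\label{sec:cert}

In this section we turn suitable weights into a bound on the smallest singular value.

\begin{theorem}\label{thm:cert}
Let $m,u\in[1,\kappa]^n$ be local, and put $M=Q[m]$ and $M_2=Q[u]$. Let $g_a\ge0$ and $\psi_a\in[1,1/\eps]$ be functions of the pattern. Suppose that with high probability, for all buckets $a$,
\begin{gather}
g_a\big(1+(1+\eps)\tr M\Sigma_a\big)\le1,\label{eq:C1}\\
M\Big(\sum_{a'}\psi_{a'}\Sigma_{a'}\Big)M\preceq M_2,\qquad (1+\eps)\,g_a^2\tr M_2\Sigma_a\le\psi_a .\label{eq:C2}
\end{gather}
Put $\bar g_j=\zeta^{-1}\big(\sum_{a\ni j}g_a-\max_{a\ni j}g_a\big)$. If $\zeta$ is large enough in terms of $\eps$, then with high probability
\[
\smin(A)^2\ge\min_j\,(\bar g_j-1/m_j).
\]
\end{theorem}

\subsection{Removing Short Cycles}

Define a deterministic graph $\mathcal G$ on $[n]$ by joining $j$ and $l$ if $(\Gamma_0^2)_{jl}>\theta^4$, or $|q_j^\top(\E M)q_l|>\theta/2$, or $|q_j^\top(\E M_2)q_l|>\theta/2$. The rows of $\Gamma_0^2$ sum to at most $1$ and $\|\E M\|,\|\E M_2\|\le\kappa$, so all degrees are at most $\theta^{-5}$. Lemma~\ref{lem:conc} with $c_i=P_{ji}P_{il}$ shows that with high probability
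\begin{equation}\label{eq:small}
|q_j^\top Mq_l|,\ |q_j^\top M_2q_l|\le\theta\qquad\text{for all distinct non-adjacent }j,l.
\end{equation}
A \emph{short cycle} is a cyclic sequence of distinct buckets $a_1,\dots,a_s$, with $1\le s\le2T$, together with coordinates $j_i\ne j_i'$ in $a_i$ such that $j_i'$ and $j_{i+1}$ are within distance two in $\mathcal G$.

\begin{lemma}\label{lem:cycles}
With high probability, one can destroy all short cycles by discarding a set of buckets in which each coordinate appears at most once.
\end{lemma}

\begin{proof}
Discard a bucket of block $t$ if it lies on a short cycle that uses only blocks $1,\dots,t$. This destroys every short cycle. Condition on the blocks before $t$, and assume that their buckets have size at most $\kappa$. Add these buckets to $\mathcal G$ as cliques. Balls of radius $6T$ then have size at most $N=\theta^{-O(T)}$.

Suppose that the bucket of $j$ in block $t$ is discarded. The buckets of block $t$ on its cycle yield distinct coordinates $j_1,j_1',\dots,j_s,j_s'$. Each pair $j_i,j_i'$ shares a bucket in block $t$, the first of these buckets contains $j$, and $j_{i+1}$ lies in the ball around $j_i'$. There are at most $(nN)^s$ candidate sequences. At most $2(nN)^s/n$ have $j\in\{j_1,j_1'\}$, and each of them occurs with probability at most $b^{-s}$. Each other sequence occurs with probability at most $b^{-s-1}$. The conditional probability of discarding the bucket is thus at most
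\[
\sum_{s\le2T}(nN/b)^s(2/n+1/b)=r^{-1+o(1)}.
\]
So $j$ loses two buckets with probability at most $r^{-2+o(1)}$.
\end{proof}

Fix a pattern for which \eqref{eq:C1}--\eqref{eq:small} and Lemma~\ref{lem:cycles} hold and $\Delta\le\kappa$. Keep the buckets that are not discarded and have $g_a>0$. In the rest of this section only the signs are random.

\subsection{An Ihara--Bass Inequality}

Let $E$ be the set of \emph{edges} $e=(a,j)$ with $a$ kept and $j\in a$. Let $U$ and $V$ be the matrices whose columns indexed by $e$ are $\zeta^{-1/2}e_a$ and $q_j$. With $D=\diag(\varrho_e)$, the matrix $UDV^\top$ consists of the kept rows of $A$.

Define diagonal matrices $g=\diag(g_a)$ and $x,z$ by $x_e=g_a/\zeta$ and $z_e=q_j^\top Mq_j$. Condition \eqref{eq:C2} implies $M^2\preceq M_2$, so $z_e^2\le q_j^\top M_2q_j$ and $x_ez_e\le(\eps\zeta)^{-1/2}$. Hence $\omega=1+xz\omega^2$ has a diagonal solution with $1\le\omega_e\le1+\eta$. Put
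\[
K_0=U^\top gU-x,\qquad K_1=\omega K_0\omega,\qquad K_2=V^\top MV-z,\qquad B=K_1DK_2D .
\]
The matrices $K_i$ have zero diagonal, so $B$ is a weighted non-backtracking matrix.

\begin{lemma}\label{lem:IB}
If $B$ has spectral radius less than $1$, then $A^\top A+M^{-1}\succeq Q[\bar g]$.
\end{lemma}

\begin{proof}
For $s\in(0,1]$ let $c=\omega/(1+sxz\omega^2)$, and define
\[
A_s=UcDV^\top,\qquad J_s=g^{-1}-sUc\omega zU^\top,\qquad G_s=A_s^\top J_s^{-1}A_s+(sM)^{-1}-Vc\omega xV^\top .
\]
The entries of $sc$ increase with $s$, and $c=I$ at $s=1$. So the diagonal matrix $J_s$ satisfies $J_s\succeq J_1\succeq I$, by \eqref{eq:C1}.

Suppose that $G_sv=0$. Put $v'=J_s^{-1}A_sv$ and
\[
\phi_1=c\,(DV^\top v+s\omega zU^\top v'),\qquad \phi_2=c\,(\omega xV^\top v-DU^\top v').
\]
Then $U\phi_1=g^{-1}v'$ and $V\phi_2=(sM)^{-1}v$. Using $\omega(1-sc\omega xz)=c$, we get
\[
\omega K_0\phi_1=\omega(U^\top v'-x\phi_1)=-D\phi_2,\qquad
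s\omega K_2\phi_2=\omega(V^\top v-sz\phi_2)=D\phi_1 .
\]
Hence $(I+sB)D\phi_2=0$, which forces $\phi_2=0$ and $v=0$.

Thus $G_s$ is never singular. It is positive definite for small $s$, and therefore also at $s=1$. This gives $A^\top A+M^{-1}\succeq VxV^\top\succeq Q[\bar g]$.
\end{proof}

\subsection{Cancellation in Closed Walks}

A \emph{letter} is a deterministic symmetric $E\times E$ matrix with zero diagonal and norm at most $\kappa$. A \emph{bucket letter} is supported on pairs of edges in the same bucket. A \emph{coordinate letter} has entries of size at most $\kappa\theta$ at all pairs whose coordinates are distinct and non-adjacent in $\mathcal G$; we call these entries \emph{remote}. A \emph{word} of length $s$ is a product $W=L_1DL_2D\cdots DL_s$ of letters of alternating types. For example, $K_1$ is a bucket letter, and $K_2$ is a coordinate letter by \eqref{eq:small}.

Write a function of the signs as $\phi=\E_f\phi+\varrho_f\partial_f\phi$, where $\E_f\phi$ and $\partial_f\phi$ do not depend on $\varrho_f$. Let $W_{\le i}$ be the word formed by the first $i$ letters and $W_{>i}$ the word formed by the others. A superscript $(f)$ means that $\varrho_f$ is flipped. Telescoping $W-W^{(f)}$ gives
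\begin{equation}\label{eq:der}
\partial_fW(e,e')=\sum_{i=1}^{s-1}W_{\le i}(e,f)\,W^{(f)}_{>i}(f,e').
\end{equation}
We use two standard facts \cite{OD14}. The first is $\operatorname{Var}\phi\le\sum_f\E(\partial_f\phi)^2$. The second is hypercontractivity: $\|\phi\|_{L^q}\le(q-1)^{s/2}\|\phi\|_{L^2}$ if $\phi$ has degree at most $s$ and $q\ge2$.

\begin{lemma}\label{lem:loops}
For every word of length at most $2T$, every $e$ and every $q\le\kappa$, we have $\|W(e,e)\|_{L^q}\le\sqrt\theta$.
\end{lemma}

\begin{proof}
Let $\overline W$ be obtained by setting all remote entries to zero. Its entries are sums over walks $e_0,\dots,e_s$ in which consecutive edges differ.

No such walk repeats an edge. To see this, cut the walk at its coordinate steps into visits to buckets. Each interior visit uses two distinct coordinates. A repeated edge gives two visits to one bucket, and we choose a closest such pair. If the walk leaves and re-enters this bucket through different coordinates, then the bucket and the visits in between form a short cycle. If it uses the same coordinate, then there is a visit in between, and the visits in between form a short cycle by themselves. Both cases are excluded.

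Consequently $\overline W(e,e)=0$, and $\E\overline W=0$ for $s\ge2$. Each monomial in $\overline W(e,f)$ comes from at most $s!$ walks, and the rows of the letters have norm at most $\kappa$. Hence $\sum_f\E\overline W(e,f)^2\le s!\,\kappa^{2s}$.

Let $\Lambda_s$ be the largest $L^2$ norm of an entry of $Z=W-\overline W$ over words of length at most $s$. Then $\Lambda_1\le\kappa\theta$. For $s\ge2$, formula \eqref{eq:der} applied to $W$ and $\overline W$ gives
\[
\partial_fZ(e,e')=\sum_i\Big(Z_{\le i}(e,f)\,W^{(f)}_{>i}(f,e')+\overline W_{\le i}(e,f)\,Z^{(f)}_{>i}(f,e')\Big).
\]
By H\"older's inequality and hypercontractivity, the $L^2$ norm of each product is at most $3^s$ times the product of the $L^2$ norms. Flipping a sign preserves these norms, and $\|W_{>i}\|\le\kappa^s$. Summing squares over $f$ gives $\operatorname{Var}Z(e,e')\le\kappa^{O(T)}\Lambda_{s-1}^2$.

For the mean, write $W=L_1DW'$. Then
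\[
\E Z(e,e')=\sum_fL_1(e,f)\,\E\,\partial_fW'(f,e')=\sum_i\sum_fL_1(e,f)\,\E\big[W'_{\le i}(f,f)\,W'^{(f)}_{>i}(f,e')\big].
\]
The diagonal factor has $L^2$ norm at most $\Lambda_{s-1}$. Cauchy--Schwarz, first in the signs and then in $f$, bounds the sum by $s\kappa^s\Lambda_{s-1}$. Thus $\Lambda_s\le\kappa^{O(T)}\Lambda_{s-1}$, and $\Lambda_{2T}\le\kappa^{O(T^2)}\theta$. Hypercontractivity completes the proof.
\end{proof}

\subsection{Bounding the Spectral Radius}

Call a word \emph{basic} if all its letters are $K_1$ or $K_2$. We first use \eqref{eq:C2} to show that the columns of basic words decay.

\begin{lemma}\label{lem:cols}
There is a constant $\rho\in(0,1)$ such that every basic word of length $s\le T$ satisfies $\big\|(W^\top W)(e,e)\big\|_{L^q}\le\kappa\rho^{2s}$ for all $e$ and all $q\le\kappa$.
\end{lemma}

\begin{proof}
Let $\Psi$ be diagonal with $\Psi_e=\psi_a$, so that $V\Psi V^\top\preceq\zeta\sum_a\psi_a\Sigma_a$. By \eqref{eq:C2},
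\[
K_2\Psi K_2\preceq(1+\zeta^{-1/2})\,\zeta\,V^\top M_2V+(1+\zeta^{1/2})\,z^2\Psi=\Psi'+K_3 .
\]
Here $K_3$ is a coordinate letter, and $\Psi'$ is diagonal with $\Psi'_e\le(1+\eta)\zeta\,q_j^\top M_2q_j$. The diagonal entry of $K_1\Psi'K_1$ at $e$ is at most $(1+\eta)g_a^2\tr M_2\Sigma_a$. So \eqref{eq:C2} gives $K_1\Psi'K_1\preceq\rho^4\Psi+K_4$ for a constant $\rho<1$ and a bucket letter $K_4$.

If $W=K_2DK_1DW'$, it follows that
\[
W^\top\Psi W\preceq\rho^4\,W'^\top\Psi W'+W'^\top DK_4DW'+W'^\top DK_1DK_3DK_1DW'.
\]
The last two terms are words, so Lemma~\ref{lem:loops} bounds their diagonal entries by $\sqrt\theta$ in $L^q$. Repeat this until at most two letters remain, and use $\Psi\succeq I$ and $T\sqrt\theta\le\rho^{2T}$. If $W$ starts with $K_1$, first remove that letter at the cost of a factor $\kappa$.
\end{proof}

We now pass from columns to norms. Put $p=\lceil\log^2r\rceil$. Matrices act pointwise on $\R^E$-valued functions $\phi$ of the signs, and $\|\phi\|_{L^2}^2=\sum_e\E\phi_e^2$. Let $N$ be the orthogonal projection defined by $(N\phi)_e=\varrho_e\partial_e\phi_e$. It satisfies $D=ND+DN$.

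\begin{lemma}\label{lem:N}
If $W$ is a basic word of length $s\le T$ and $\deg\phi\le p$, then $\|WN\phi\|_{L^2}\le\kappa\rho^s\|\phi\|_{L^2}$.
\end{lemma}

\begin{proof}
Put $v_e=\partial_e\phi_e$. For any random variable $Z\ge0$, H\"older's inequality and hypercontractivity give
\begin{equation}\label{eq:holder}
\E[Zv_e^2]\le\|Z\|_{L^{p+1}}\|v_e\|_{L^{2+2/p}}^2\le8\,\|Z\|_{L^{p+1}}\,\E v_e^2 .
\end{equation}
Decompose
\[
WN\phi=\sum_e\varrho_e\,v_e\,\E_eW(\cdot,e)+\sum_ev_e\,\partial_eW(\cdot,e).
\]
In the first sum, term $e$ contributes only to monomials that contain $\varrho_e$. Each monomial thus receives at most $p+T$ contributions. By Cauchy--Schwarz and Jensen, the squared norm of this sum is at most $(p+T)\sum_e\E[v_e^2\,(W^\top W)(e,e)]$. Now apply \eqref{eq:holder} and Lemma~\ref{lem:cols}.

By \eqref{eq:der}, the second sum equals $\sum_iW_{\le i}\big(v_eW_{>i}^{(e)}(e,e)\big)_{e\in E}$. By \eqref{eq:holder} and Lemma~\ref{lem:loops}, its norm is at most $3T\kappa^T\sqrt\theta\,\|\phi\|_{L^2}\le\rho^T\|\phi\|_{L^2}$.
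\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let $\beta_s$ be the largest ratio $\|W\phi\|_{L^2}/\|\phi\|_{L^2}$ over basic words of length $s$ and $\deg\phi\le p-s$. For such $W$ and $\phi$, applying Lemma~\ref{lem:N} to $W^\top$ and $NW\phi$ gives, by duality, $\|NW\phi\|_{L^2}\le\kappa\rho^s\|\phi\|_{L^2}$. Split a basic word of length $2s\le T$ in the middle:
\[
W'DW''=(W'N)\,DW''+W'D\,(NW'').
\]
This yields $\beta_{2s}\le\kappa\rho^s\beta_s$. Since $\beta_1\le\kappa$, we obtain $\beta_T\le\kappa^{O(\log T)}\rho^{T-1}\le1/4$.

Now $B^{T/2}=WD$ for a basic word $W$ of length $T$. Apply it $t=\lceil\log r\rceil$ times to each constant basis vector. The degrees stay below $p-T$, so
\[
\E\|B^{tT/2}\|_F^2\le|E|\,16^{-t}=o(1).
\]
Hence $B$ has spectral radius less than $1$ with high probability. Lemma~\ref{lem:IB} and the operator Jensen inequality $M^{-1}\preceq Q[1/m]$ give $A^\top A\succeq Q[\bar g-1/m]$.
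\end{proof}

\section{Proof of the Injectivity Guarantees}\label{sec:main}

It remains to choose the weights in Theorem~\ref{thm:cert}. The \emph{ramp} from $x$ to $x'$ is the continuous function that is $0$ below $x$, is $1$ above $x'$, and is linear in between.

\subsection{The Lower Bound in Theorem~\ref{thm:crit}}

Passing to a subsequence, assume that $\tau$ converges, and fix $\tau'>\lim\tau$. Let $\mu$ be the maximizer in \eqref{eq:var} for $\tau'$, and use the score \eqref{eq:score1}. Since $e^{s\ell_l}-1\le\ell_l(e^s-1)$, a slot satisfies
\[
\E e^{s\gamma\zeta H}\le2\exp\big((1+o(1))\gamma\zeta(e^s-1)\big)\qquad(s>0).
\]
Chernoff's bound over the $\zeta$ slots gives $\Prb[Y>x]\le r^{-(1-o(1))h(x)/h(\tau)}$ for fixed $x>1$. By Lemma~\ref{lem:tree}, with high probability $X_j\le\tau'$ for all $j$. Moreover, Lemma~\ref{lem:rare} applies to $\xi=\varphi(X)$, where $\varphi$ is the ramp from $1+\eps$ to $1+2\eps$.

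Let $t_a$ be the score of the whole bucket $a$, and put $\psi_a=\min\{t_a,1/\eps\}$ and $m=\mu+\xi/\eps$. By \eqref{eq:super},
\[
\frac1\zeta\sum_{a\ni j}\psi_a\le X_j+\eta\le1+3\eps+\tau'\xi_j .
\]
The matrix $Z=Q[\xi]$ satisfies $0\preceq Z\preceq I$. So for some constant $C$,
\[
M\Big(\sum_a\psi_a\Sigma_a\Big)M\preceq(\mu+Z/\eps)^2(1+3\eps+\tau'Z)\preceq(1+3\eps)\mu^2+CZ .
\]
Accordingly, take $u=(1+3\eps)\mu^2+C\xi$. Set
\[
g_a=\frac1{(1+2\eps)(1+\gamma\mu t_a)}\qquad\text{if }t_a\le1/\eps\text{ and }\sum_{l\in a}(\Gamma\xi)_l\le3,
\]
and $g_a=0$ otherwise. When $g_a>0$ we have $\tr\Sigma_a\le\gamma t_a$ and $\tr Z\Sigma_a\le3/\zeta$, which gives \eqref{eq:C1}. The second part of \eqref{eq:C2} follows from $t_a\ge1$, $\gamma\mu^2\le(1+\gamma\mu)^2$ and $(1+\eps)(1+3\eps)<(1+2\eps)^2$.

By Lemma~\ref{lem:rare} and $(\Gamma\xi)_j\le2$, all but $O(1)$ buckets $a\ni j$ have $g_a\ge(1+\gamma\mu t_a)^{-1}-O(\eps)$. Here and below the constant in $O(\eps)$ does not depend on $\eps$. Jensen's inequality and \eqref{eq:super} give
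\[
\bar g_j\ge\frac1{1+\gamma\mu X_j}-O(\eps).
\]
If $X_j\le1+2\eps$, then $\bar g_j-1/m_j\ge f(\mu)-O(\eps)$. Otherwise $m_j\ge1/\eps$, and $\bar g_j-1/m_j\ge(1+\tau'\gamma\mu)^{-1}-O(\eps)$. Theorem~\ref{thm:cert} gives $\smin(A)^2\ge F(\tau')-O(\eps)$ with high probability. Take $\eps$ and $\tau'-\lim\tau$ small.\qed

\subsection{The Tail of the Tree Recursion}

For $y>0$ write $y'=\chi^{-1}(y/\zeta^2)$. For $\lambda>0$ define
\begin{equation}\label{eq:w}
w_\lambda(y)=\frac\lambda{1-\gamma}\quad\text{if }y\le\zeta^{3/2},\qquad
w_\lambda(y)=\lambda\,\frac{\chi(y')}{y'}\,w_\lambda(y')\quad\text{otherwise}.
\end{equation}
The product telescopes to $w_\lambda(\log r)=\lambda^{d+1}/\alpha_*$. As $d\ge1$, Theorem~\ref{thm:sub} amounts to showing that $1/w_\lambda(\log r)$ is a lower bound for each $\lambda>1$ and an upper bound for each $\lambda<1$.

Fix $\lambda>1$, so that $w_\lambda$ is nondecreasing. Put $\sigma=\gamma+(1-\gamma)/\lambda\in[1/\lambda,1)$, and choose $\eps$ with $(1+8\eps)\sqrt\sigma<1$. Use the score \eqref{eq:score2} with $x_*=\lambda/(1-\gamma)$. For a random variable $Z\ge0$ let
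\[
[Z]_y=\inf\{c>0:\E e^{yZ/c}\le e^y\}.
\]
This quantity is monotone, homogeneous and subadditive in $Z$, and nondecreasing in $y$. By Jensen's inequality, $\E e^{yZ/c}\le e^{sy}$ with $s\ge1$ implies $[Z]_y\le sc$.

\begin{lemma}\label{lem:tail}
If $\zeta$ and $r$ are large enough, then $[Y]_y\le w_\lambda(y)$ for all $y>0$.
\end{lemma}

\begin{proof}
Suppose that $[Y^{(t)}]_y\le\beta w_\lambda(y)$ for all $y$, where $\beta\ge1$. We show the same for $Y^{(t+1)}$ with $\rho_0\beta$ in place of $\beta$, for a constant $\rho_0<1$. This suffices, since we start with $\beta=\log^2r$ and $T\gg\log\log r$. By monotonicity we may assume $y\ge\zeta^{3/2}$. By independence of the slots, $[Y^{(t+1)}]_y=[H]_{y/\zeta}$.

\emph{The variables $R_l$.} The function $v\mapsto\max\{e,e^{s\sqrt v}\}$ is convex for $s>0$. So \eqref{eq:R} gives $\E\exp(yR_l/(\beta w_\lambda(y)))\le e+e^y$. Hence $[R_l]_y\le c(y):=(1+\eta)\beta w_\lambda(y)$. By monotonicity this bound holds for $y<\zeta^{3/2}$ as well.

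\emph{The term $H_1$.} For $v>0$ and $c=c(v)$, independence and convexity in $\ell_l\in[0,1]$ give
\[
\log\E e^{\zeta vH_1/c}\le\zeta v/c+(1+\eta)\gamma\zeta(e^v-1).
\]
If $y>\zeta^{3/2}$, take $v=y'$. Since $1/c\le1-\gamma$, the right side is at most $(1+\eta)y/\zeta$. Thus $[H_1]_{y/\zeta}\le(1+\eta)c(y')\chi(y')/y'$. If $y=\zeta^{3/2}$, take $v=\zeta^{-1/2}/(\gamma+1/c(y))$, for which $c(v)=c(y)$. This gives $[H_1]_{y/\zeta}\le(1+\eta)(1+\gamma c(y))$. In both cases
\[
[H_1]_{y/\zeta}\le(1+\eta)\,\sigma\,c(y).
\]

\emph{The term $H_2$.} Now let $c=(1+\zeta^{-1/2})c(y)$ and $V_l=(R_l/c-1)_+$. Then
\[
H_2\le\sqrt{cH_1}+c\,\zeta^{-1/2}Z,\qquad Z=\Big(\sum_{l\in J}\ell_lV_l^2\Big)^{1/2}\le1+\sum_{l\in J}\min\big\{\sqrt{\ell_l}\,V_l,\ \ell_lV_l^2\big\}.
\]
Markov's inequality gives $\Prb[V_l>x]\le e^{-\zeta-yx}$ for $x\ge0$. So for $s=y/2$,
\[
\log\E e^{sZ}\le s+\frac1{b'}\sum_l\ell_l\,\E\big[sV_l^2e^{sV_l}\big]\le s+\frac r{b'}\cdot\frac{8e^{-\zeta}}y\le2s .
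\]
Therefore $[Z]_{y/\zeta}\le[Z]_s\le2$.

Finally, $\max\{H_1,H_2\}\le\max\{H_1/\sqrt\sigma,\ \sqrt\sigma\,c\}+c\,\zeta^{-1/2}Z$. Taking the maximum of two variables adds at most $\log2$ to the larger log-Laplace transform, which is negligible because $y/\zeta\ge\sqrt\zeta$. Hence $[H]_{y/\zeta}\le(1+\eta)(1+8\eps)\sqrt\sigma\,\beta w_\lambda(y)$, as required.
\end{proof}

\subsection{The Lower Bound in Theorem~\ref{thm:sub}}

Let $w=w_\lambda(\log r)$. For large $\zeta_0$ we have $w\le\log r$. Take $y=\eps^3\log r$. If $c_0$ is small, then $y>\zeta^{3/2}$ and $y'\ge(1-\eps^3)y_1$. So \eqref{eq:w} gives $w_\lambda(y)\le\eps^3w/(1-\eps^3)$. By Lemma~\ref{lem:tail} and Markov's inequality,
\[
\Prb[Y>xw]\le r^{\eps^3-(1-\eps^3)x}\qquad(x>0).
\]
By Lemma~\ref{lem:tree}, with high probability $X_j\le(1+\eps)w$ for all $j$. Moreover, Lemma~\ref{lem:rare} applies to $\xi=\varphi(X)$, where $\varphi$ is the ramp from $\eps^2w/2$ to $\eps^2w$. Choose
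\[
u=\Pi\big(X^2+(w/\eps)^2\xi\big),\qquad m=\sqrt u,\qquad \psi_a=1 .
\]
Then $M^2\preceq M_2$ and $X_j\le m_j\le2w/\eps$. Put $v_l=q_l^\top M_2q_l=(\Gamma X^2)_l+(w/\eps)^2(\Gamma\xi)_l$, and define
\[
\frac1{g_a}=(1+\eps)\max\Big\{1+\frac1\zeta\sum_{l\in a}\sqrt{\ell_lv_l},\ \Big(\frac1\zeta\sum_{l\in a}v_l\Big)^{1/2}\Big\}.
\]
Conditions \eqref{eq:C1} and \eqref{eq:C2} hold because $q_l^\top Mq_l\le\sqrt{\ell_lv_l}$.

We next compare $1/g_a$ with the score. Lemma~\ref{lem:tail} at $y=\zeta^{3/2}$ and Lemma~\ref{lem:tree} give $\E X_i^2\le(1+\eta)x_*^2$. Applying Lemma~\ref{lem:conc} to the non-neighbors of $l$, we get with high probability
\[
(\Gamma X^2)_l\le(1+2\eps)\,\ell_lR_l(X)^2+\theta^{1/3}\qquad\text{for all }l.
\]
Also $v_j\le m_j^2/\eps$, because $\Gamma\le\Pi/\eps$. Together with Lemma~\ref{lem:rare}, this shows that all but $O(1)$ buckets $a\ni j$ satisfy
\[
\frac1{g_a}\le\frac{1+3\eps}{1+8\eps}\,H(a\setminus j,R(X))+\frac{2m_j}{\sqrt{\eps\zeta}} .
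\]
By \eqref{eq:super} and Cauchy--Schwarz,
\[
\bar g_j\ge\frac{1+4\eps}{X_j+\eta m_j}.
\]
If $X_j\le\eps^2w$, then $1/m_j\le(1+\eta)/(X_j+\eta m_j)$ gives $\bar g_j-1/m_j\ge3\eps/(2\eps^2w)\ge1/w$. Otherwise $m_j\ge w/\eps$, and
\[
\bar g_j-\frac1{m_j}\ge\frac{1+4\eps}{(1+2\eps)w}-\frac\eps w\ge\frac1w .
\]
Theorem~\ref{thm:cert} gives $\smin(A)^2\ge1/w$ with high probability.\qed

\section{Finding Optimal Cancellation Trees}\label{sec:trees}

We now prove the upper bounds. For a coordinate subspace we may take $n=r$ and $Q=I$. By Lemma~\ref{lem:reduce}, we may still assume $\zeta\le\kappa$.

\subsection{From a Rare Tree to a Test Vector}

Consider the Galton--Watson tree in which the root coordinate has $\zeta$ child buckets, every other coordinate has $\zeta-1$, and every bucket has a Poisson$(\gamma\zeta)$ number of child coordinates. Fix $z\ge0$. Put $m^{(0)}=0$, and use \eqref{eq:cavity} to define $H_a^{(t)}$ from the values $m_l^{(t)}$, and $m_j^{(t+1)}\in(0,\infty]$ from the values $H_a^{(t)}$. Below, $m^{(t)}$ refers to a non-root coordinate.

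\begin{lemma}\label{lem:find}
Suppose that $t\le T$ and $\Prb[H_a^{(t)}>x]^\zeta\ge r^{-1+c}$ for a constant $c\in(0,1)$. Then $\smin(A)^2\le\max\{z,1/x\}$ with high probability.
\end{lemma}

\begin{proof}
Make $\lceil r^{1-c/2}\rceil$ trials. In each trial, explore $t+1$ generations of the pattern from a coordinate not seen before. Abort the trial if a bucket has more than $\kappa$ members or a coordinate is met for a second time. Apart from the negligible event $\Delta>\kappa$, each trial reveals $r^{o(1)}$ coordinates and buckets, so at most $r^{1-c/3}$ are revealed in total.

Given the past, consider the probability that the next bucket has exactly $s\le\kappa$ further members, all unseen. It is $1+O(r^{-c/4})$ times the corresponding Poisson probability. Hence every tree shape with degrees at most $\kappa$ appears with $1+o(1)$ times its Galton--Watson probability. The other shapes have total Galton--Watson probability at most $r^{-2}$. With high probability, some trial therefore finds a tree in which all root buckets have $H_a^{(t)}>x$.

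Consider vectors $v$ supported on this tree that vanish on its last generation. For any signs,
\[
\inf_{(v_l)}\ \frac1\zeta\Big(v_j+\sum_l\pm v_l\Big)^2+\sum_l\frac{v_l^2}{m_l}=\frac{v_j^2}{\zeta+\sum_lm_l}.
\]
Induction from the leaves shows that the infimum of the part of $\|Av\|^2-z\|v\|^2$ belonging to the subtree of $j$, given $v_j$, is at most $v_j^2/m_j$. At the root, the same identity gives a vector with root entry $1$ and $\|Av\|^2-z\|v\|^2<1/x-z$. The claim follows because $\|v\|\ge1$.
\end{proof}

Define $\mu_0=0$ and $1/\mu_{t+1}=((1+\gamma\mu_t)^{-1}-z)_+$, using the limiting value of $\gamma$. This sequence increases to a limit $\mu_\infty$, which is either infinite or solves $f(\mu_\infty)=z$. The law of large numbers and induction on $t$ give
\begin{equation}\label{eq:lln}
\Prb[m^{(t)}>x]\ge1-\eta\qquad\text{for fixed $t$ and fixed }x<\mu_t .
\end{equation}

\subsection{The Upper Bound in Theorem~\ref{thm:crit}}

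Assume again that $\tau$ converges, say to $\tau_\infty$, and fix $z>\lim F(\tau)$. By \eqref{eq:var}, we have $1+\tau_\infty\gamma\mu_\infty>1/z$. Choose a fixed $t$, a value $x<\mu_t$ and $\tau'<\tau_\infty$ with $1+\tau'\gamma x>1/z$. If $\tau_\infty>1$, choose $\tau'>1$ as well.

By \eqref{eq:lln}, the number of children of a bucket with $m^{(t)}>x$ is Poisson with mean $(1-o(1))\gamma\zeta$. If it is at least $\tau'\gamma\zeta$, then $H_a^{(t)}>1/z$. When $\tau'>1$, Stirling's formula gives
\[
\Prb[H_a^{(t)}>1/z]^\zeta\ge\exp\big(-\gamma\zeta^2(h(\tau')+o(1))\big)\ge r^{-1+c}
\]
for a constant $c>0$. When $\tau'<1$, the left side tends to $1$. Lemma~\ref{lem:find} gives $\smin(A)^2\le z$ with high probability, which completes the proof of Theorem~\ref{thm:crit}.\qed

\subsection{The Upper Bound in Theorem~\ref{thm:sub}}

Take $z=0$, so that $\mu_\infty=\lim1/(1-\gamma)$, and fix $\lambda\in(1/2,1)$. For large $\zeta$ we have $w_\lambda\ge\lambda^2$, because $\lambda\chi(y')/y'\ge1$ whenever $y'>\zeta^{3/2}$.

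\begin{lemma}\label{lem:witness}
Let $\zeta$ be large. For each $y\in(0,\log r]$ there are $t\le T$ and $x,p>0$ such that, with $s=yx/w_\lambda(y)$,
\[
\Prb[m^{(t)}\ge x]\ge p,\qquad p(e^s-1)=e^y-1,\qquad s\le2\chi(y).
\]
\end{lemma}

\begin{proof}
It is enough to obtain $p(e^s-1)\ge e^y-1$, since we can then decrease $p$. For $y\le\zeta^{3/2}$, use \eqref{eq:lln} with $x=\sqrt\lambda/(1-\gamma)$, $p=\sqrt\lambda$ and a constant $t$. Here $s=y/\sqrt\lambda$, and the inequality follows by convexity.

For $y>\zeta^{3/2}$ we argue by induction along $y\mapsto y'$, which takes at most $\log\log r$ steps. Let $t',x',p',s'$ be the data for $y'$. Put $\nu=\gamma\zeta p'e^{s'}=\gamma\zeta(e^{y'}-1+p')$. The number of children of a bucket with $m^{(t')}\ge x'$ is Poisson with mean at least $\gamma\zeta p'$. So for every integer $N\ge0$,
\begin{equation}\label{eq:poisson}
\Prb\big[H_a^{(t')}\ge1+Nx'/\zeta\big]\ge e^{-\gamma\zeta p'-Ns'}\,\nu^N/N!\,.
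\end{equation}
Take $N=\lfloor\nu\rfloor$, $x=1+Nx'/\zeta$ and $t=t'+1$. Let $p$ be the $\zeta$th power of the right side of \eqref{eq:poisson}. A coordinate whose child buckets all have $H_a^{(t')}\ge x$ has $m^{(t)}\ge x$, so $\Prb[m^{(t)}\ge x]\ge p$. By \eqref{eq:w},
\[
\lambda s=\frac{\zeta^2y'}{w_\lambda(y')}+\zeta Ns'.
\]
Stirling's formula gives $\nu^N/N!\ge e^\nu/(C\sqrt\nu)$. Since $y'\ge\zeta^{-1/2}/2$, we have $\log(C\sqrt\nu)\le\eta\zeta y'$. Therefore
\[
\log(pe^{\lambda s})\ge\frac{\zeta^2y'}{w_\lambda(y')}+(1-\eta)\gamma\zeta^2(e^{y'}-1)\ge(1-\eta)\zeta^2\chi(y')\ge\lambda y .
\]
For the middle inequality, note that $1/w_\lambda(y')\ge1-\gamma$ if $y'\le\zeta^{3/2}$, and that otherwise the linear term of $\chi(y')$ is negligible. As $p\le1$, we get $pe^s\ge(pe^{\lambda s})^{1/\lambda}\ge e^y$, and so $p(e^s-1)\ge e^y-1$. Finally,
\[
s\le C\zeta^2(y'+e^{y'}s')\le C'ye^{y/\zeta^2}\le2\chi(y).\qedhere
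\]
\end{proof}

To finish, let $t',x',p',s'$ be the data of Lemma~\ref{lem:witness} for $y_1$, and note that $y_1\le s'\le2y_0/\zeta^2$. Apply \eqref{eq:poisson} with $N=\lceil\lambda y_0/(\zeta s')\rceil$. By \eqref{eq:w}, $Nx'/\zeta\ge w_\lambda(y_0)$. If $c_0$ is small, then $y_1$ is large and $N\le1+\zeta\chi(y_1)/y_1\le\nu$. Hence $\nu^N/N!\ge1$, and
\[
\Prb\big[H_a^{(t')}>w_\lambda(y_0)\big]^\zeta\ge\exp\big(-\zeta^2-\lambda y_0-2y_0/\zeta\big)\ge r^{-(1+\lambda)/2}
\]
for $\zeta_0$ large and $c_0$ small. Lemma~\ref{lem:find} gives $\smin(A)^2\le1/w_\lambda(\log r)$ with high probability. This completes the proof of Theorem~\ref{thm:sub}.\qed

\end{document}
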